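# Work, Depth, and Quality of Parallel Graph Coloring from a Single Union Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Besta et al. (SC 2020), which bounds the *work*, *depth*, and *number of colors* of the parallel coloring algorithm JP-ADG. The key idea is to treat the rank of a vertex and its random tie-breaker as one real number. The probability that a path is a dependency chain is then at most the volume of a simplex, and one union bound covers the whole graph. This replaces both the layer-by-layer analysis of the original proof and the external estimate on which it rests. It also removes a term from the depth bound and makes that bound hold with high probability.

## I. Introduction

A *vertex coloring* gives different colors to adjacent vertices. It is a standard tool for scheduling conflicting tasks. The *Greedy* heuristic visits the vertices in some order and gives each one the least color missing from its colored neighbors. With the smallest-degree-last order, it needs at most $d+1$ colors [4]. Here $d$ is the *degeneracy* of the graph, which can be far below the maximum degree $\Delta$.

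Jones and Plassmann [3] parallelized Greedy. In their scheme (JP), a vertex waits only for its neighbors of higher priority. Hasenplaugh et al. [2] analyzed JP for random and degree-based priorities. Besta et al. [1] ran JP on an *approximate degeneracy ordering* (ADG), with ties broken at random. Their main result [1, Theorem 1 with Corollary 1] concerns this algorithm, **JP-ADG**. For constant $\varepsilon>0$, it colors a graph with $n$ vertices and $m$ edges using at most $2(1+\varepsilon)d+1$ colors, $O(n+m)$ work, and expected depth

$$
O\!\left(\log^2 n+\log\Delta\cdot\Big(d\log n+\frac{\log d\,\log^2 n}{\log\log n}\Big)\right). \tag{1}
$$

The difficulty lies in bounding the longest chain of waiting vertices. The proof in [1], the only one we know of, cuts this chain into $O(\log n)$ pieces and applies an estimate from [2] to each piece.

We show that *the chain is easier to bound in one piece* (contribution **#1**). The argument takes a few lines and gives length $O(d\log n)$, so the last term of (1) disappears (contribution **#2**). We also prove the two routine facts about ADG and JP that the theorem needs, so no result of [1] or [2] is assumed.

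The paper provides:

- A complete proof of the theorem for the same algorithm and model, with the stronger depth bound $O(\log^2 n+d\log n\log\Delta)$ (Sections III and IV).
- Three supplements that the proof does not use: a version with few random bits, a variant of polylogarithmic depth, and a lower bound on the chain length (Section V).

## II. Fundamental Concepts

### A. Graph Model and Degeneracy

The input is a simple undirected graph $G=(V,E)$ with at least one edge. Each neighborhood $N(v)$ is stored as an array. The *degeneracy* $d$ is the least integer such that every nonempty induced subgraph $G[U]$ has a vertex of degree at most $d$. Logarithms are binary, and inside $O(\cdot)$ they are taken to be at least 1. The parameter $\varepsilon>0$ is a constant.

### B. Model for Algorithm Analysis

We use the CRCW setting of [1]. *Work* is the number of operations, and *depth* is the running time with unlimited processors. Any number of concurrent reads, writes, and atomic decrements finish in $O(1)$ time. The atomic `DecrementAndFetch` returns the new value.

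Starting or finishing a parallel loop over $s$ items costs $O(s)$ work and $O(\log s)$ depth. The same bounds hold for summing an array of length $s$, finding its minimum, or filtering it, by prefix sums [5].

### C. Randomization

Each vertex draws an independent uniform tie-breaker $\rho_R(v)\in[0,1)$. These numbers are almost surely distinct, so comparing them is the same as using a uniformly random permutation. Section V-A treats finite precision. A bound holds *with high probability* (w.h.p.) if, for any fixed $c$, it holds with probability at least $1-n^{-c}$, with constants that depend on $c$.

## III. Parallel Approximate Degeneracy Ordering

ADG (Algorithm 1) repeatedly removes all vertices whose degree is at most $1+\varepsilon$ times the current average. The *rank* $\rho_{\mathrm{ADG}}(v)$ is the iteration that removes $v$. ADG is deterministic.

**Algorithm 1: ADG [1].** The sets U and R are arrays, obtained by filtering.

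```
U = V;  ℓ = 1;  D[v] = deg(v) for all v
while U ≠ ∅:
    δ = (sum of D[v] over v in U) / |U|
    R = {v in U : D[v] ≤ (1+ε)δ};  U = U \ R
    for all v in R in parallel:
        ρ_ADG(v) = ℓ
        for all u in N(v) in parallel: DecrementAndFetch(D[u])
    ℓ = ℓ + 1
```

Only two parameters of the output matter. Let $L$ be the number of ranks. Let $K$ be the largest number of neighbors of *equal or higher* rank that any vertex has.

**Lemma 1.** *ADG gives $K<2(1+\varepsilon)d$ and $L\le 1+\log_{1+\varepsilon}n$. It takes $O(n+m)$ work and $O(\log^2 n)$ depth.*

*Proof.* Consider the set $U$ at the start of an iteration. For $v\in U$, the entry $D[v]$ is the degree of $v$ in $G[U]$, so $\delta$ is the average degree of $G[U]$. We can empty $G[U]$ by deleting one minimum-degree vertex at a time. Each step loses at most $d$ edges and the last step loses none, so $\delta<2d$. A vertex $v\in R$ therefore has $D[v]<2(1+\varepsilon)d$ neighbors of equal or higher rank.

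The degrees in $G[U]$ sum to $\delta|U|$, and every surviving vertex has degree above $(1+\varepsilon)\delta$. Hence at most $|U|/(1+\varepsilon)$ vertices survive. This bounds $L$ and shows that the sizes $|U|$ sum to $O(n)$. An iteration takes $O(\log n)$ depth and $O(|U|+\sum_{v\in R}\deg(v))$ work, and each vertex enters $R$ once. ∎

## IV. Parallel Graph Coloring

### A. Analysis of JP-ADG

JP (Algorithm 2) takes distinct priorities $\rho(v)$ and colors each vertex after its neighbors of higher priority. JP-ADG runs ADG and then JP, comparing vertices first by rank and then by tie-breaker. This is the order given by the real numbers

$$
\rho(v)=\rho_{\mathrm{ADG}}(v)+\rho_R(v).
$$

**Algorithm 2: JP [2], [3].**

```
for all v in V in parallel:
    pred[v] = {u in N(v) : ρ(u) > ρ(v)}
    succ[v] = {u in N(v) : ρ(u) < ρ(v)}
    count[v] = |pred[v]|
for all v in V in parallel:
    if pred[v] = ∅: JPColor(v)

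JPColor(v):
    C[v] = least positive integer not in {C[u] : u in pred[v]}
    for all u in succ[v] in parallel:
        if DecrementAndFetch(count[u]) = 0: JPColor(u)
```

Call a path of $G$ *increasing* if $\rho$ increases along it. Let $H$ be the largest number of vertices on an increasing path. We first reduce the cost of JP to $H$.

**Lemma 2.** *JP computes a proper coloring with $C[v]\le|\mathrm{pred}[v]|+1$. It takes $O(n+m)$ work and $O(\log n+H\log\Delta)$ depth.*

*Proof.* One of the first $|\mathrm{pred}[v]|+1$ colors is free. To find the least one, mark the occupied colors of this range in an array and take the first unmarked cell. Apart from nested calls, `JPColor(v)` thus takes $O(1+\deg(v))$ work and at most $\tau=O(\log\Delta)$ time.

The two opening loops start all their calls by some time $T=O(\log n)$. Let $h(v)$ be the largest number of vertices on an increasing path that starts at $v$. We claim that `JPColor(v)` is called exactly once, after all of $\mathrm{pred}[v]$ is colored, and by time $T+(h(v)-1)\tau$.

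This is clear if $h(v)=1$. Otherwise, each $u\in\mathrm{pred}[v]$ has $h(u)<h(v)$. By induction, $u$ is colored and then decrements `count[v]` once, by time $T+(h(v)-1)\tau$. The last of these decrements makes the call, which proves the claim.

So the coloring is proper and the work is $O(n+m)$. Calls are nested at most $H$ deep, so returning from them adds $O(\log n+H\tau)$ time. ∎

**Longest Path.** The next lemma is the only probabilistic step.

**Lemma 3.** *Fix ranks $\lambda:V\to\{1,\dots,L\}$ such that every vertex has at most $K\ge1$ neighbors of equal or higher rank. Let $\rho=\lambda+\rho_R$ and $B=3KL+\log n$. Then, for every integer $t\ge1$,*

$$
\Pr[H\ge t]\le 2^{B-t}.
$$

*Proof.* Call a path $v_1,\dots,v_t$ a *candidate* if the rank never decreases along it. Every increasing path on $t$ vertices is a candidate. The candidates do not depend on $\rho_R$. There are at most $nK^t$ of them, as we have $n$ choices for $v_1$ and at most $K$ for each later vertex.

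Fix a candidate. Its vertices are distinct, so the point $(\rho(v_1),\dots,\rho(v_t))$ is uniform in a *unit* cube inside $[1,L+1]^t$. The probability that the candidate is increasing is therefore at most the volume of

$$
\{x\in[1,L+1]^t : x_1<\dots<x_t\}.
$$

By symmetry among the $t!$ orders of the coordinates, this volume is $L^t/t!$. A union bound gives

$$
\Pr[H\ge t]\le \frac{n(KL)^t}{t!}=n\,2^{-t}\,\frac{(2KL)^t}{t!}\le n\,2^{-t}e^{2KL}\le 2^{B-t},
$$

where we used $x^t/t!\le e^x$ and $e^2<8$. ∎

**Work, Depth, Quality.** The three lemmas combine into the main result.

**Theorem 1.** *For every constant $\varepsilon>0$, JP-ADG properly colors $G$ with at most $\lceil 2(1+\varepsilon)d\rceil\le 2(1+\varepsilon)d+1$ colors, using $O(n+m)$ work in the CRCW setting. Its depth is*

$$
O(\log^2 n+d\log n\log\Delta),
$$

*both in expectation and w.h.p. In particular, (1) holds.*

*Proof.* All predecessors of a vertex have equal or higher rank. By Lemmas 1 and 2, JP-ADG therefore uses at most $K+1\le\lceil2(1+\varepsilon)d\rceil$ colors, $O(n+m)$ work, and $O(\log^2 n+H\log\Delta)$ depth. Lemma 3 with $\lambda=\rho_{\mathrm{ADG}}$ gives

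$$
\mathbb E[H]=\sum_{t\ge1}\Pr[H\ge t]\le\lceil B\rceil+1
\qquad\text{and}\qquad
\Pr[H\ge B+c\log n]\le n^{-c}.
$$

Finally, $B=O(d\log n)$ by Lemma 1. ∎

### B. Comparison to the Earlier Proof

Lemma 1 condenses the analysis of ADG in [1]. Lemma 2 is a result of [2], which [1] cites without proof. The simplification is Lemma 3, which replaces both the longest-path lemma of [1] and the estimate that it imports.

| | Besta et al. [1] | This paper |
|---|---|---|
| Treatment of a path | One piece per rank | Kept whole |
| Probabilistic tool | [2, Corollary 6], once per rank | One union bound |
| Bound on $H$ | $O\big(d\log n+\frac{\log d\log^2 n}{\log\log n}\big)$ | $O(d\log n)$ |
| Guarantee | In expectation | In expectation and w.h.p. |

The imported estimate says that a randomly ordered graph of maximum degree $\Delta$ has expected longest increasing path $O(\Delta+\log\Delta\log n/\log\log n)$. The earlier proof needs this precision because it pays for the choice of a starting vertex *once per rank*. The elementary bound of $O(d+\log n)$ per rank would give only $H=O(d\log n+\log^2 n)$, which does not imply (1) when $d$ is constant and $\Delta$ grows.

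Lemma 3 pays for a starting vertex *once in total*, so a crude estimate suffices. The result is also stronger. On planar graphs with $\Delta=n^{\Omega(1)}$, for example, the depth bound drops from $O(\log^3 n/\log\log n)$ to $O(\log^2 n)$.

## V. Optimizations and Tightness

### A. Using Few Random Bits

Real numbers are only a convenience. Let $Q$ be the power of two with $4K\le Q<8K$. Suppose that only the leading $\log Q=O(\log d)$ bits of the tie-breakers are independent and uniform, and that remaining ties are broken by any total order.

The pair (rank, leading bits) takes $QL$ values and never decreases along an increasing path. There are $\binom{QL+t-1}{t}\le2^{QL+t}$ nondecreasing sequences of $t$ such values. A candidate receives any given sequence with probability at most $Q^{-t}$. Hence

$$
\Pr[H\ge t]\le nK^t\,2^{QL+t}Q^{-t}\le n\,2^{QL-t},
$$

and Theorem 1 holds unchanged.

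### B. Polylogarithmic Depth

Besta et al. also give a second algorithm, DEC-ADG. For $4<\varepsilon\le8$, they state that it uses $\lceil(2+\varepsilon)d\rceil$ colors, with $O(n+m)$ work and $O(\log d\log^2 n)$ depth w.h.p. We do not analyze DEC-ADG itself. However, a variant of JP-ADG achieves these guarantees for every $\varepsilon>0$. It uses the random partition of Bera, Chakrabarti, and Ghosh [6].

**Corollary 1.** *For every constant $\varepsilon>0$, one can color $G$ with at most $\lceil(2+\varepsilon)d\rceil$ colors in $O(n+m)$ work and, w.h.p., $O(\log^2 n\cdot\log\min\{d,\log n\})$ depth.*

*Proof.* First, split the loop of `JPColor` into two concurrent loops: one over the at most $K$ successors of equal rank, and one over the rest. In the proof of Lemma 2, a step within a rank now costs $O(\log K)$ time. A step between ranks costs $O(\log n)$, and an increasing path has fewer than $L$ such steps. By Lemma 3, the depth is w.h.p.

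$$
O(L\log n+H\log K)=O(\log^2 n+K\log K\log n). \tag{2}
$$

We may assume $\varepsilon\le1$. Run ADG with parameter $\eta=\varepsilon/10$, compute $K$, and put $s=3(c+1)\eta^{-2}\ln n$. If $K<2s$, then (2) and the color bound of Theorem 1 prove the claim.

Otherwise, let $q=\lfloor K/s\rfloor$ and $\mu=K/q\in[s,2s)$. Put each vertex into one of $q$ groups, independently and uniformly, and drop all edges between groups. The Chernoff bound states that a sum $X$ of independent indicators with $\mathbb E[X]\le\mu$ satisfies $\Pr[X\ge(1+\eta)\mu]\le e^{-\eta^2\mu/3}$. So, with probability at least $1-n^{-c}$, every vertex keeps at most $(1+\eta)\mu$ neighbors of equal or higher rank.

Check this condition, and run JP on $G$ if it fails. If it holds, run JP on the remaining graph with the same ranks and a separate palette for each group. Since $\mu\ge1/\eta$, the number of colors is at most

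$$
q\big((1+\eta)\mu+1\big)\le(1+2\eta)K<2(1+2\eta)(1+\eta)d\le(2+\varepsilon)d.
$$

Bound (2) now applies with $(1+\eta)\mu=O(\min\{d,\log n\})$ in place of $K$. The added steps take $O(n+m)$ work and $O(\log n)$ depth. ∎

### C. Tightness of the Path Bound

**Claim 1.** *For every odd $d$, there are arbitrarily large graphs of degeneracy $d$ on which JP-ADG has $H=\Omega(d\log(n/d))$, however ties are broken.*

*Proof.* Let $s=(d+1)/2$ and $b=\lceil3(1+\varepsilon)\rceil$. Take a complete $b$-ary tree with $j\ge2$ levels. Replace each node by an $s$-clique and each edge by a complete bipartite graph. The minimum degree is $2s-1$, attained in the leaf cliques. A deepest vertex of any induced subgraph has at most $2s-1$ neighbors in it. So the degeneracy is $d$.

The average degree is below $3s$, while vertices outside the leaf cliques have degree at least $bs\ge3(1+\varepsilon)s$. Hence ADG removes exactly the bottom level, and by induction it removes one level per iteration. The cliques along a leaf-to-root path, sorted by priority, form an increasing path on $sj$ vertices. Since $n\le sb^j$, we get $H\ge s\log_b(n/s)$. ∎

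For those graphs in this family with $d\le\sqrt n$, the bound $H=O(d\log n)$ is thus tight up to a constant factor.

## VI. Related Work

**Peeling low-degree vertices in batches** underlies the $H$-partition of Barenboim and Elkin [7]. Bahmani et al. [9] used a threshold based on the average degree to find dense subgraphs. For arboricity $a$, Barenboim and Elkin [8, Lemma 3.3] construct an acyclic orientation with out-degree $O(a)$ and path length $O(a\log n)$. This is the closest earlier statement to Lemma 3 that we know. They break ties by first computing a proper coloring of every layer. Lemma 3 shows that random tie-breaking achieves the same length.

**Counting monotone paths in a random order** is a standard technique [2], [3], [10], [11], and the case $L=1$ of Lemma 3 is that standard argument. Counting monotone sequences of ranks, as in Section V-A, is familiar from delay-sequence proofs in packet routing [12]. These include proofs for random ranks with deterministic offsets [13]. Our contribution is to apply such a count to all ADG ranks at once.

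**Other coloring algorithms** include distributed schemes for graphs of low arboricity [8], [14], and recent deterministic $(\Delta+1)$-colorings with linear work and polylogarithmic depth [15], [16]. These use different algorithms and do not bound the depth of JP-ADG.

## VII. Conclusion

The guarantees of JP-ADG follow from three elementary facts. ADG produces $L=O(\log n)$ ranks, with at most $K=O(d)$ neighbors of equal or higher rank per vertex. The depth of JP is governed by the longest increasing path. The expected number of increasing paths on $t$ vertices is at most $n(KL)^t/t!$. The last fact uses nothing about ADG beyond $K$ and $L$, so it applies to any layered vertex ordering with random tie-breaking.
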